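\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\bE}{\mathbf E}
\newcommand{\Ik}{\operatorname{Ik}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\CT}{\operatorname*{CT}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Exact second term identities]{Exact second term identities for the regularized Siegel--Weil formula}
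\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For orthogonal, symplectic and unitary dual pairs over a number field, the second term identity of the regularized Siegel--Weil formula is known modulo residues of Eisenstein series. We prove a second term identity which is an equality of automorphic forms, with an explicit residual term. We also establish the formula for $(\Sp_{2n},\OO(n+1,n+1))$, the divergent case to which the Kudla--Rallis regularization does not apply.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a number field with adele ring $\A$, and let $V$ be a nondegenerate quadratic, symplectic or Hermitian space of dimension $m$ and Witt index $r$. In the Hermitian case we allow any division algebra with an involution of the second kind. Let $H$ be the isometry group of $V$, and let $G=G_n$ be that of the split space of dimension $2n$ with the opposite symmetry. Put $\epsilon_0=1,-1,0$ in the three respective cases, and set
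\[
d(n)=n+\epsilon_0,\qquad s_0=\tfrac12\bigl(m-d(n)\bigr).
\]
The Siegel--Weil formula compares the mean value over $[H]=H(F)\backslash H(\A)$ of a theta function $\theta(g,h;\varphi)$ with a Siegel Eisenstein series $E_n(s,\Phi_\varphi)$ at $s=s_0$.

Weil \cite{Wei65} showed that the theta integral converges if $r=0$ or $m>d(n)+r$, and proved the formula when the Eisenstein series converges too. Kudla and Rallis \cite{KR88,KR94} went beyond this range and introduced a regularization of the divergent theta integrals. Through their work and that of Ikeda, Ichino, Yamana and others (see \cite{Ike96,Ich01,Ich04,Yam13b} and \cite[Section~7]{GQT14}), the formula is known whenever the integral converges or $m\le d(n)$. Quaternionic pairs were treated by Yamana \cite{Yam13a} and are not considered here. There remains the \emph{second term range}
\begin{equation}\label{range}
d(n)<m\le d(n)+r,
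\end{equation}
in which the Eisenstein series has an expansion
\[
E_n(s_0+u,\Phi)=u^{-1}A_{-1}(\Phi)+A_0(\Phi)+O(u).
\]

The term $A_0$ was studied in low rank by Kudla, Rallis and Soudry \cite{KRS92} and by Tan \cite{Tan98}, and on the span of the spherical vector by Gan and Takeda \cite{GT11} and by Xiong \cite{Xio12}. The general result is due to Gan, Qiu and Takeda \cite[Theorem~1.1]{GQT14}. For $r\le n$ it reads
\begin{equation}\label{GQT}
A_0(\Phi_\varphi)\equiv B^{n,r}_{-1}(\varphi)-\kappa_{r,r'}B_0^{n,r'}\bigl(\Ik^{n,r}(\pi_{K_H}\varphi)\bigr)
\pmod{\operatorname{Im}A_{-1}}.
\end{equation}
Here $B^{n,r}_{-1}$ is a Laurent coefficient of the Kudla--Rallis regularized integral, the next term comes from a smaller space in the Witt tower of $V$, and $\operatorname{Im}A_{-1}$ consists of all the forms $A_{-1}(\Phi_{\varphi'})$. Lu \cite{Lu19} extended \eqref{GQT} to division algebras.

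These results leave two questions. First, \eqref{GQT} is only a congruence. The undetermined residue is harmless in the Rallis inner product formula, but not when one wants the theta integral itself; already for the modular curve it survives as an unspecified Schwartz function in the truncated formula of \cite{Gut22}. Second, the hypothesis $r\le n$ of \cite{KR94,GQT14} excludes one case of \eqref{range}, the split quadratic space of dimension $2n+2$. We give an exact identity in every case of \eqref{range}.

Suppose first that $r\le n$, and put
\begin{equation}\label{jk}
j=\begin{cases}m-d(n),&r<n,\\ n,&r=n,\end{cases}\qquad k=n-j.
\end{equation}
We regularize as Kudla and Rallis do, except that the auxiliary Eisenstein series on $H$ is attached to an isotropic subspace of dimension $j$ instead of $r$. We normalize that series to equal $1$ at $u=0$, and call the resulting integral $I(u,\varphi)$; see Definition~\ref{def:I}. Throughout, $\varphi\in\cS(V^n_\A)$ is finite under a fixed maximal compact subgroup $K$ of $G(\A)$.

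\begin{thm}\label{main}
Assume \eqref{range} and $r\le n$. Then
\[
I(u,\varphi)=u^{-1}A_{-1}(\Phi_\varphi)+A_0(\Phi_\varphi)+A_{-1}(\Psi_\varphi)+O(u),
\]
where the section $\Psi_\varphi$ is given on $K$ as follows. If $r<n$, then
\[
\Psi_\varphi(\kappa)=\int_{K_H}\int\cF(\omega(\kappa,h)\varphi)(y)\log\|y\|\,dy\,dh-\tfrac12\bigl(\cR M'(0)f_0\bigr)(\kappa).
\]
If $r=n$, then $\Psi_\varphi=\frac{d}{du}(uf_u)\big|_{u=0}$.
\end{thm}

Here $\cF$ is a Fourier transform on adelic $j\times n$ matrices, $f_u$ is the zeta integral \eqref{fu} of $\varphi$, $M(z)$ is the standard intertwining operator of $G_k$, and $\cR$ is a normalized average over a flag variety of $\GL_n$. They are defined in Sections~\ref{s2}--\ref{s4}.

If $m=d(n)+r$ or $r=n$, then $j=r$. In these cases the constant term of $I(u,\varphi)$ is $B_{-1}^{n,r}(\varphi)$, so Theorem~\ref{main} computes the term missing from \eqref{GQT}. If $j<r$, the two regularizations differ. Ours needs no term from a smaller space; we do not compute the residual term for the other one.

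The proof unfolds $I(u,\varphi)$ until what remains is a theta integral for $G_k$ at the center $s=0$, where the Siegel--Weil formula is known. This realizes $I(u,\varphi)$ on the line $z=0$ of an Eisenstein series in two variables $(u,z)$. Near the origin that series has only simple poles, along $u=z$ and $u=-z$, and its residue along $u=z$ is a Siegel Eisenstein series. The functional equation of $G_k$ lets us make the numerator even in $z$. Its restrictions to $z=0$ and $z=u$ then agree to first order, and this is the theorem.

The unfolding follows \cite{KR94}, and the use of Hecke operators follows \cite{Ich01}. Residues of Eisenstein series from different parabolic subgroups were compared by Ikeda \cite{Ike96} and Jiang \cite{Jia98} to obtain first term identities. The central case is also the starting point of \cite{GQT14}, where one descends from larger groups by taking constant terms.

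Now let $V$ be the split quadratic space of dimension $2n+2$. Let $X$ be a maximal isotropic subspace, with stabilizer $P_X$, and let $t$ and $C_X$ be the height function and the measure constant in \eqref{measure}. For $T>0$ put
\begin{gather*}
b(h,\varphi)=\int_{X^n_\A}\varphi(h^{-1}x)\,dx,\\
\theta^T(g,h;\varphi)=\theta(g,h;\varphi)-\sum_{\substack{\gamma\in P_X(F)\backslash H(F)\\ t(\gamma h)>T}}b(\gamma h,\varphi).
\end{gather*}
This is a truncation in the manner of Zagier \cite{Zag81}. For $y\in X_\A^n$, let $\|y\|$ be the adelic norm of $y_1\wedge\dots\wedge y_n$.

\begin{thm}\label{boundary}
For the pair $(\Sp_{2n},\OO(n+1,n+1))$, the function $\theta^T$ is integrable over $[H]$, and
\begin{align*}
\int_{[H]}\theta^T(\cdot,h;\varphi)\,dh={}&A_{-1}(\Phi_\varphi)\log T+A_0(\Phi_\varphi)\\
&+C_X\int_{K_H}\int_{X_\A^n}\varphi(h^{-1}y)\log\|y\|\,dy\,dh-\CT_{s=s_0}M_n(s)\Phi_\varphi(1).
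\end{align*}
Here $M_n(s)$ is the standard intertwining operator and $\CT$ denotes the constant Laurent coefficient.
\end{thm}

We know of no earlier Siegel--Weil formula for this pair with general $n$ and $\varphi$, even modulo constants.

Section~\ref{s2} collects notation and the results that we quote. The regularized integral is constructed and unfolded in Section~\ref{s3}, and Theorem~\ref{main} is proved in Section~\ref{s4}. In Section~\ref{s5} we show that the residual term lies in $\operatorname{Im}A_{-1}$, give a criterion for its vanishing, and evaluate it in level one. Section~\ref{s6} contains the proof of Theorem~\ref{boundary}.

\section{Notation and Preliminaries}\label{s2}

Let $(D,*)$ be either $(F,\mathrm{id})$ or a division algebra with an involution of the second kind, whose center is a quadratic extension of $F$. Let $\delta$ be the degree of $D$ over its center. We write $a^*$ for the conjugate transpose of a matrix. For $a\in\GL_l(D_\A)$, let $|a|$ be the module of $a$ on $D_\A^l$. With this convention our variable $s$ is $1/\delta$ times that of \cite{Yam13b}.

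Vector groups carry Tamagawa measures. Compact groups and automorphic quotients of finite volume carry probability measures. The measure on $\GL_l(D_\A)$ is normalized by
\[
\int_{\GL_l(D)\backslash\GL_l(D_\A)}\eta(|a|)\,da=\int_0^\infty\eta(t)\,\frac{dt}t.
\]
We fix maximal compact subgroups $K\subset G(\A)$ and $K_H\subset H(\A)$ in good position, so that they induce Iwasawa decompositions of the standard Levi subgroups \cite[I.1.4]{MW95}. If $V$ is quadratic of odd dimension, $G(\A)$ denotes the metaplectic cover.

\subsection{The Weil representation}
The group $G$ acts on the right on $W=D^{2n}$. Let $P=\GL_n(D)N$ be its Siegel parabolic subgroup, with Levi elements $m(a)$. Fix a nontrivial character $\psi$ of $\A/F$ and a splitting character $\chi$ for $V$, which is genuine in the metaplectic case. We use the same $\chi$ for the whole Witt tower of $V$. The Weil representation on $\cS(V_\A^n)$ satisfies
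\[
\omega(h)\varphi(x)=\varphi(h^{-1}x),\qquad
\omega(m(a))\varphi(x)=\chi(a)|a|^{m/2}\varphi(xa),
\]
and $\theta(g,h;\varphi)=\sum_{x\in V^n}\omega(g,h)\varphi(x)$.

Write $V=X\oplus V'\oplus X^*$, where $X$ and $X^*$ are dual isotropic subspaces of some dimension $j$. Let $m'$, $H'$, $\omega'$ be the objects attached to $V'$. The stabilizer of $X$ is $P_X=(\GL_j(D)\times H')N_X$, and $l(a)$ denotes the element acting by $a$ on $X$. For $h=\nu\,l(a)h'\kappa$ with $\nu\in N_X(\A)$ and $\kappa\in K_H$, put $t(h)=|a|$. The modulus character of $P_X$ is $t^{2\rho}$, where $2\rho=m-j-\epsilon_0$. If $V'$ is not the split binary quadratic space, define $C_X$ by
\begin{equation}\label{measure}
dh=C_X\,|a|^{-2\rho}\,d\nu\,da\,dh'\,d\kappa .
\end{equation}

The Fourier transform $\varphi\mapsto\hat\varphi$ in the variable $X^n$ gives the mixed model on $\cS(M_{j\times2n}(D_\A)\times V'^{\,n}_\A)$; see \cite[Section~5]{KR94}. In this model
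\begin{equation}\label{mixed}
\begin{aligned}
\widehat{\omega(g)\varphi}(w,\cdot)&=\omega'(g)\hat\varphi(wg,\cdot),\\
\widehat{\omega(l(a)h')\varphi}(w,x')&=|a|^n\hat\varphi(a^*w,h'^{-1}x').
\end{aligned}
\end{equation}
The subgroup of $N_X$ fixing $X^\perp$ pointwise acts at $(w,x')$ by the character attached to the Gram matrix of the rows of $w$. If $w=(0,y)$, the whole of $N_X$ acts at $(w,x')$ by the character attached to $x'y^*\in V'^{\,j}_\A$. We put
\[
\cF\varphi(y)=\hat\varphi((0,y),0),\qquad y\in M_{j\times n}(D_\A).
\]
This is the Fourier transform of $\varphi|_{X^n_\A}$, so $\int\cF\varphi(y)\,dy=\varphi(0)$.

\subsection{Eisenstein series}
Let $I_n(s)$ be the space of $K$-finite functions on $G(\A)$ that transform on the left under $P(\A)$ by $\chi(a)|a|^{s+d(n)/2}$. Restriction to $K$ identifies it with a space $\cI_n$ independent of $s$. For $\Phi\in\cI_n$ we have the Eisenstein series $E_n(s,\Phi)$, and the intertwining operator $M_n(s)$ acts on $\cI_n$. They satisfy
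\[
E_n(s,\Phi)=E_n(-s,M_n(s)\Phi),\qquad M_n(-s)M_n(s)=1.
\]
Both are holomorphic at $s=0$, and the poles of $E_n$ with $\re s>0$ are at most simple (\cite[Section~6]{GQT14}, \cite[Theorem~1]{Yam13b}). The Siegel--Weil sections $\Phi_\varphi(g)=\omega(g)\varphi(0)$ form a submodule $R_n(V)$ of $I_n(s_0)$.

We use Godement's convergence criterion, induction in stages and functional equations as in \cite{MW95}, together with three further standard facts.

\smallskip\noindent\textbf{(E1)} \emph{The singularities of an Eisenstein series induced from characters of a Levi subgroup lie on a locally finite family of root hyperplanes.} Such a series is an iterated residue of one attached to the minimal parabolic subgroup, to which \cite[IV.1.11]{MW95} applies; see also \cite{BL24}. For a disconnected orthogonal group one restricts to the identity component, where the series is a sum of at most two Eisenstein series.

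\smallskip\noindent\textbf{(E2)} \emph{Let $L$ be $H$, $\GL_n(D)$ or $\Sp_{2n}$, and let $P'$ be a maximal parabolic subgroup. Let $t$ be the Iwasawa extension of a positive power of the modulus character $\delta_{P'}$. Let $f$ be a function on $L(\A)^1$, finite under the maximal compact subgroup, with $f(px)=\delta_{P'}(p)f(x)$. Then $\sum_{\gamma}f(\gamma x)t(\gamma x)^u$ has at most a simple pole at $u=0$, and its residue is the constant}
\[
\int_{P'(F)\backslash L(\A)^1}f(x)\eta(t(x))\,dx,
\]
\emph{for any $\eta\in C_c(\mathbb R_{>0})$ with $\int\eta(t)\,dt/t=1$} \cite{Lan66}.

\smallskip\noindent\textbf{(E3)} \emph{If $l<N$ and $\Psi\in L^1(M_{l\times N}(D_\A))$, then}
\[
\int_{\GL_N(D)\backslash\GL_N(D_\A)^1}\ \sum_{\substack{y\in M_{l\times N}(D)\\ \operatorname{rank}y=l}}\Psi(yb)\,db=\int\Psi(y)\,dy.
\]
This is Siegel's mean value theorem. It follows from the fact that the groups $\mathrm{SL}_N(D)$ have Tamagawa number one \cite{Wei82}.

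\subsection{The central point}
Let $k\ge1$, and let $V'$ be a space of dimension $d(k)$ other than the split binary quadratic space. For $\varphi'\in\cS(V'^{\,k}_\A)$, let $I'(\varphi')$ be the theta integral over $[H']$. If $V'$ is isotropic, it is regularized by first applying to $\varphi'$ a Hecke operator, or a central differential operator, of $H'$ which makes the theta function rapidly decreasing and acts by $1$ on the trivial representation. It agrees with the ordinary integral when the theta function and its derivatives are already rapidly decreasing.

\begin{thm}[{\cite[Section~7]{GQT14}, \cite[Theorem~2]{Yam13b}}]\label{center}
One has $E_k(0,\Phi_{\varphi'})=2I'(\varphi')$.
\end{thm}

Both sides are continuous on each isotypic subspace for the maximal compact subgroup of $G_k(\A)$, so it does not matter whether $\varphi'$ lies in the Fock space. For $V'=0$ the identity is immediate.

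We also need the local structure at $s=0$. See \cite{KR92,KS97,Yam11} and the accounts in \cite{GI14}, \cite[Section~5]{GQT14} and \cite[Section~1]{Yam13b}.

\begin{prop}\label{local}
Let $v$ be a place of $F$.
\begin{enumerate}
\item $I_{k,v}(0)$ is a multiplicity-free direct sum of irreducible representations, one of which is $R_k(V'_v)$.
\item If $v$ is archimedean, $I_{k,v}(0)$ is multiplicity-free under the maximal compact subgroup. If $v$ is finite, there are at most two summands. When there are two, the leading Laurent coefficient of $M_{k,v}(z)$ at $z=0$ acts on them by opposite scalars.
\end{enumerate}
\end{prop}

Part (2) is used only in Section~\ref{s5}.

\section{Realization of the Theta Integral as an Eisenstein Series}\label{s3}

Until Section~\ref{s6} we assume \eqref{range} and $r\le n$, and we take $X$ of the dimension $j$ in \eqref{jk}. If $r<n$, then $1\le j\le r$, $k\ge1$ and $m'=d(k)$. Moreover $V'$ is not the split binary quadratic space, since that would force $r=n$. If $r=n$, then $k=0$ and $m'\le1$.

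Put $y_0=(1_j,0)\in M_{j\times n}(D)$ and $w_0=(0,y_0)$. Let $Q\subset G$ be the stabilizer of the row space of $w_0$; its Levi subgroup is $\GL_j(D)\times G_k$. By \eqref{mixed}, the map
\[
\varphi\longmapsto\varphi^\flat\in\cS(V'^{\,k}_\A),\qquad \varphi^\flat(x)=\hat\varphi(w_0,(0,x)),
\]
is $G_k(\A)\times H'(\A)$-equivariant and invariant under the unipotent radical of $Q$.

\subsection{Regular Schwartz functions}
For an isotropic line $X_1\subset V$, let $\Ik\varphi=\hat\varphi(0,\cdot)$, computed in the mixed model for $X_1$. This is Ikeda's map.

\begin{defn}
A function $\varphi$ is \emph{regular} if $\Ik(\omega(h)\varphi)=0$ for all $h\in H(\A)$. Regularity of a local Schwartz function is defined in the same way. On an anisotropic space every function is regular.
\end{defn}

The regular functions form a $G(\A)\times H(\A)$-stable space, which by Witt's theorem does not depend on $X_1$.

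\begin{lemma}\label{regular}
Let $\varphi$ be regular.
\begin{enumerate}
\item In the mixed model for any isotropic subspace, $\hat\varphi(w,\cdot)=0$ whenever $aw$ has a zero row for some invertible adelic matrix $a$. In particular, this holds if $w$ is rational with dependent rows.
\item For every $A>0$ there is a $B$ such that
\[
|\theta(g,h;\varphi)|\le p(\varphi)\|g\|^B\|h\|^{-A}
\]
on Siegel sets. Here $p$ is a continuous seminorm on the functions of a given level and support at the finite places.
\item $\varphi^\flat$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
On matrices whose first row is zero, $\hat\varphi$ is a partial Fourier transform of $\Ik\varphi$. Hence (1) follows from \eqref{mixed}.

For (2), use a maximal isotropic subspace. An element of a Siegel set of $H$ has the form $l(a)c$, where $c$ lies in a compact set and $a$ is a positive real diagonal matrix with $a_1\gg\dots\gg a_r\gg1$. Then
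\[
\theta(g,l(a)c;\varphi)=|a|^n\sum_{w,x}\widehat{\omega(g,c)\varphi}(aw,x).
\]
The sum runs over a fixed lattice, and by (1) the first row of $w$ is nonzero. It therefore decreases faster than any power of $a_1$. Since the Schwartz seminorms of $\omega(g)\varphi$ grow polynomially in $\|g\|$, this proves (2).

For (3), let $X_1'\subset V'$ be an isotropic line, and use the mixed model for $X\oplus X_1'$. By Fourier inversion, $\Ik(\varphi^\flat)$ is an integral of values of $\hat\varphi$ at matrices obtained by appending to $w_0$ an adelic linear combination of its rows. These values vanish by (1). The same applies to all $H'(\A)$-translates of $\varphi$.
\end{proof}

\begin{lemma}\label{hecke}
Given $\varphi$, there are a finite place $v$, with $\varphi$ fixed by $K_{H,v}$, and a spherical Hecke operator $\alpha$ of $H(F_v)$ such that $\omega(\alpha)\varphi$ is regular and
\[
\alpha(u):=\int_{H(F_v)}\alpha(h)t(h)^{-u}\,dh
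\]
is not identically zero.
\end{lemma}

\begin{proof}
Choose $v$ so that $H$ is split over $F_v$ and $K_{H,v}$ is hyperspecial and fixes $\varphi$. Let $q$ be the residue cardinality. We regard a Satake parameter $\sigma$ as a matrix in the standard representation of the dual group, and take $\alpha$ with Satake transform
\[
\det(q^c-\sigma),\qquad c=\tfrac\delta2(2n-m+1+\epsilon_0)+\tfrac{\delta-1}2.
\]

Let $\GL_1(D)\times H_1$ be the Levi subgroup of the stabilizer of $X_1$. The map $\Ik$ is invariant under the unipotent radical, is $H_1$-equivariant, and transforms under $\GL_1(D_v)$ by $|a|^n$. Hence $\Ik(\omega(\alpha)\varphi)$ is obtained from $\Ik\varphi$ by a spherical Hecke operator $\alpha_1$ of $H_1(F_v)$. The Satake transform of $\alpha_1$ is that of $\alpha$, specialized at the character $|a|^{n-(m-1-\epsilon_0)/2}$ of $\GL_1(D_v)$. This character contributes the eigenvalues $q^{\pm c}$ to $\sigma$, so $\alpha_1=0$. By the Iwasawa decomposition, $\Ik(\omega(h)\omega(\alpha)\varphi)=0$ for $h\in H(F_v)$. Replacing $\varphi$ by its translates away from $v$ gives regularity.

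The function $\alpha(u)$ is the Satake transform at the representation induced from $|a|^{-\rho-u}\otimes1_{H'}$. Each eigenvalue of its parameter either varies with $u$ or belongs to the trivial representation of $H'$. The latter occur only when $k\ge1$, and are of the form $q^e$ with $|e|\le(\delta k-1)/2$. In that case $c=\delta k/2+\delta-1/2$, so none of them is $q^c$.
\end{proof}

Put
\[
\mathcal E(h,u)=\frac u{C_X}\sum_{\gamma\in P_X(F)\backslash H(F)}t(\gamma h)^{2\rho+u}.
\]
By (E2) and \eqref{measure}, this is holomorphic at $u=0$ and $\mathcal E(h,0)=1$.

\begin{defn}\label{def:I}
With $\alpha$ as in Lemma~\ref{hecke}, the \emph{regularized theta integral} is
\[
I(u,\varphi)(g)=\alpha(u)^{-1}\int_{[H]}\theta(g,h;\omega(\alpha)\varphi)\,\mathcal E(h,u)\,dh.
\]
\end{defn}

\subsection{Unfolding}
For $\re u>-k$ define
\begin{equation}\label{fu}
\begin{aligned}
\ell_u(\varphi)&=\int_{\GL_j(D_\A)}\cF\varphi(ay_0)|a|^{n+u}\,da,\\
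f_u(g)&=\int_{K_H}\ell_u(\omega(g,h)\varphi)\,dh.
\end{aligned}
\end{equation}
These are zeta integrals of the algebra $M_j(D)$, and they continue meromorphically in $u$.

Let $P_{j,k}=P\cap Q$, with Levi elements $(a_1,a_2)\in\GL_j(D)\times\GL_k(D)$. Let $\cJ$ be the space of $K$-finite functions on $K$ transforming by $\chi$ under $P_{j,k}(\A)\cap K$. For $f\in\cJ$, let $f_{u,z}$ be its extension to $G(\A)$ which transforms under $P_{j,k}(\A)$ by
\begin{equation}\label{character}
\chi\cdot|a_1|^{m'/2+n+u}\,|a_2|^{m'/2+z}.
\end{equation}
For $k\ge1$, let $\bE(u,z,f)$ be the corresponding Eisenstein series. By \eqref{mixed}, $f_u$ transforms by \eqref{character} with $z=0$. We identify $f_u$ with its restriction to $K$, which lies in a finite-dimensional subspace of $\cJ$ independent of $u$.

\begin{prop}\label{unfold}
We have
\[
I(u,\varphi)=\begin{cases}\dfrac u2\,\bE(u,0,f_u),&r<n,\\[2mm] E_n(s_0+u,uf_u),&r=n.\end{cases}
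\]
In particular $I(u,\varphi)$ is independent of $\alpha$, and $\alpha$ may be omitted if $\varphi$ is regular.
\end{prop}

\begin{proof}
By \eqref{mixed}, $\ell_u(\omega(p)\varphi)=t(p)^{-u}\ell_u(\varphi)$ for $p\in P_X(\A)$. Replacing $\varphi$ by $\omega(\alpha)\varphi$ therefore multiplies $f_u$ by $\alpha(u)$. So it suffices to compute $\int\theta\,\mathcal E$ for regular $\varphi$. For large $\re u$, this integral equals
\begin{equation}\label{unfolded}
u\int_{K_H}\int_{\GL_j(D)\backslash\GL_j(D_\A)}\int_{[H']}\theta_{N_X}(g,l(a)h'h;\varphi)\,|a|^u\,dh'\,da\,dh,
\end{equation}
where $\theta_{N_X}$ is the constant term along $N_X$.

We compute this constant term in the mixed model. By Lemma~\ref{regular}(1) only matrices $w$ of rank $j$ occur. Integration over the subgroup fixing $X^\perp$ retains those with isotropic row space. They can be written uniquely as $bw_0\gamma$, with $b\in\GL_j(D)$ and $\gamma$ in a set of representatives of $Q(F)\backslash G(F)$. The theta distribution for $V'$ is $G(F)$-invariant, so we may move $\gamma$ onto $\varphi$. At $(bw_0,x')$, integration over the rest of $N_X$ forces the first $j$ entries of $x'$ to vanish. Thus
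\[
\theta_{N_X}(g,h;\varphi)=\sum_{\gamma}\sum_{b\in\GL_j(D)}\theta'\bigl(1,1;(\omega(\gamma g,l(b)h)\varphi)^\flat\bigr),
\]
where $\theta'$ is the theta function of $(G_k,H')$. Hence \eqref{unfolded} becomes
\[
u\sum_\gamma\int_{K_H}\int_{\GL_j(D_\A)}\int_{[H']}\theta'\bigl(1,h';(\omega(\gamma g,l(a)h)\varphi)^\flat\bigr)|a|^u\,dh'\,da\,dh.
\]

To justify the interchange, note that $\hat\varphi(aw_0,(0,x))$ is a Schwartz function of $(a,x)$. By Lemma~\ref{regular}(2) and (3), the absolute triple integral for $\gamma=1$ is $O(|a_1(g)|^{m'/2+n+\re u}\|g'\|^B)$. Here $g'$ is the $G_k$-component of $g$, taken in a Siegel set, and $B$ is independent of $u$. The sum over $\gamma$ therefore converges for large $\re u$.

If $k=0$, the triple integral is $f_u(\gamma g)$, and $m'/2+n=m/2$. This gives the second formula. If $k\ge1$, apply Theorem~\ref{center} to the integral over $[H']$. The triple integral becomes one half of the value at $z=0$ of the Siegel Eisenstein series of $G_k$ attached to $g'\mapsto f_u(g'\gamma g)$. Induction in stages gives the first formula.
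\end{proof}

\section{Proof of the Main Theorem}\label{s4}

Assume first that $r<n$. The operator $M_k(z)$, applied to the functions $g'\mapsto f_{u,z}(g'\kappa)$ on $G_k(\A)$ with $\kappa\in K$, defines an operator $M(z)$ on $\cJ$. It is independent of $u$ and holomorphic at $z=0$, and
\begin{equation}\label{FE}
\bE(u,z,f)=\bE(u,-z,M(z)f).
\end{equation}
Let $\cJ(V')$ be the space of those $f\in\cJ$ for which all the functions $g'\mapsto f_{0,0}(g'\kappa)$ lie in $R_k(V')$. The equivariance of $\varphi\mapsto\varphi^\flat$ shows that $f_u\in\cJ(V')$. The next lemma is familiar in the classical cases; we give a uniform proof.

\begin{lemma}\label{M0}
$M(0)$ is the identity on $\cJ(V')$.
\end{lemma}

\begin{proof}
By Proposition~\ref{local}(1), $M_k(0)$ acts on $R_k(V')$ by a scalar. By the functional equation and Theorem~\ref{center}, this scalar is $1$ provided that $I'\ne0$.

Choose $x\in V'^{\,k}$ whose entries span a nondegenerate subspace of dimension $\min(k,m')$, and let $\beta$ be its Gram matrix. Since $|m'-k|\le1$, the elements of $V'^{\,k}$ with Gram matrix $\beta$ form a single closed orbit, whose stabilizer is trivial or $\OO(1)$. The $\beta$-th Fourier coefficient of $I'(\varphi')$ at the identity is therefore a positive multiple of
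\[
\int_{H'(\A)}\varphi'(h^{-1}x)\,dh;
\]
this integral is invariant, so the regularizing operator does not change it. It is positive when $\varphi'$ is a Gaussian times the characteristic function of a lattice containing $x$.
\end{proof}

The character \eqref{character} is the product of $\chi|a|^{m/2+z}$, the modulus character $|a_1|^k|a_2|^{-j}$ of $P_{j,k}\cap\GL_n(D)$, and $|a_1|^{u-z}$. By (E2), the series
\[
\sum_{\gamma\in P_{j,k}(F)\backslash P(F)}f_{u,z}(\gamma g)
\]
has at most a simple pole along $u=z$, and its residue belongs to $I_n(s_0+z)$. The restriction of the residue to $K$ does not depend on $z$. We denote it by $\cR f\in\cI_n$. By (E2), $\cR f(\kappa)$ is a fixed positive multiple of the mean of $\chi(b)^{-1}f(m(b)\kappa)$ over $m(b)\in K$.

Almost every $y\in M_{j\times n}(D_\A)$ has the form $ay_0(b^*)^{-1}$ with $a\in\GL_j(D_\A)$ and $m(b)\in K$. We then put $\|y\|=|a|$.

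\begin{lemma}\label{origin}
For $\re u>-k$ and $\kappa\in K$,
\[
\cR f_u(\kappa)=\int_{K_H}\int\cF(\omega(\kappa,h)\varphi)(y)\,\|y\|^u\,dy\,dh.
\]
In particular, $\cR f_0=\Phi_\varphi$.
\end{lemma}

\begin{proof}
Put $\Psi(y)=\|y\|^u\int_{K_H}\cF(\omega(\kappa,h)\varphi)(y)\,dh$. For $b\in\GL_n(D_\A)^1$ and $b'=(b^*)^{-1}$ we have
\[
\chi(b)^{-1}(f_u)_{0,0}(m(b)\kappa)=\int_{\GL_j(D_\A)}\Psi(ay_0b')|a|^n\,da
\]
and $|a_1(m(b))|=\|y_0b'\|^{-1}$. By (E2), $\cR f_u(\kappa)$ is the mean over $b'$ of
\[
\int_{\GL_j(D)\backslash\GL_j(D_\A)}\ \sum_{\operatorname{rank}y=j}\Psi(ayb')\,\eta(\|yb'\|^{-1})\,|a|^n\,da.
\]
By (E3) and the substitution $y\mapsto a^{-1}y$, this mean is
\[
\int\Psi(y)\int_{\GL_j(D)\backslash\GL_j(D_\A)}\eta(|a|/\|y\|)\,da\,dy=\int\Psi(y)\,dy.
\]
The same computation with $|\Psi|$ shows that all the integrals converge. The last assertion is Fourier inversion.
\end{proof}

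\begin{prop}\label{poles}
For $f\in\cJ$, the function $\mathbf F(u,z,f)=(u^2-z^2)\bE(u,z,f)$ is holomorphic near $(0,0)$, and
\[
\mathbf F(u,u,f)=2u\,E_n(s_0+u,\cR f).
\]
\end{prop}

\begin{proof}
For normalized induction, the exponents of \eqref{character} are $(n/2+u,\,z)$. By (E1), the only possible polar lines through the origin are $z=0$, $u=z$, $u=-z$ and $u=0$. The order of the pole along a line may be computed at a generic point of any open part of it.

\emph{The line $z=0$.} For large $\re u$, $\bE$ is a convergent sum over $Q(F)\backslash G(F)$ of Siegel Eisenstein series of $G_k$. These are holomorphic at $z=0$, so the line is not polar.

\emph{The line $u=z$.} For $u-z$ near $0$ and large $\re z$, $\bE$ is a convergent sum over $P(F)\backslash G(F)$ of the series defining $\cR$. Hence the pole is at most simple, with residue $E_n(s_0+z,\cR f)$. This formula persists along the line by meromorphic continuation.

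\emph{The line $u=-z$.} The pole is at most simple by \eqref{FE} and the preceding case.

\emph{The line $u=0$.} The functional equation of $\GL_n(D)$ expresses $\bE$ as an Eisenstein series for the blocks in the order $(k,j)$, with exponents $(z,\,n/2+u)$. The intertwining operator involved depends only on $u-z$, so it is holomorphic at a generic point of the line. For large $\re z$, the new series is a convergent sum of Siegel Eisenstein series of $G_j$ at $s=n/2+u$. If $k>\epsilon_0$, then $n/2>d(j)/2$, and these converge absolutely near $u=0$.

The only other possibility is $k=\epsilon_0=1$. Then $V'$ is an anisotropic binary quadratic space, so $\chi$ is a nontrivial quadratic character, and $n/2=(j+1)/2$. The Siegel Eisenstein series of $\Sp_{2j}$ is holomorphic at this point. Indeed, its Borel parameter is $(1,2,\dots,j)$. The rank-one operators in its constant term converge absolutely, except for one whose local integrals converge and whose global factor is $L(1+u,\chi)/L(2+u,\chi)$. Thus $u=0$ is never polar.

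It follows that $\mathbf F$ has no polar divisor near the origin, so it is holomorphic there. The residue along $u=z$ gives the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $r<n$, and put
\[
\mathbf G(u,z)=\tfrac12\bigl(\mathbf F(u,z,f_u)+\mathbf F(u,-z,f_u)\bigr).
\]
This function is holomorphic near $(0,0)$ and even in $z$. Hence
\begin{equation}\label{even}
\mathbf G(u,u)-\mathbf G(u,0)=O(u^2).
\end{equation}
By Proposition~\ref{unfold}, $\mathbf G(u,0)=2u\,I(u,\varphi)$. By \eqref{FE} and Proposition~\ref{poles},
\[
\mathbf G(u,u)=2u\,E_n\Bigl(s_0+u,\ \tfrac12\cR\bigl(f_u+M(-u)f_u\bigr)\Bigr).
\]
Write $f_0'=\frac{d}{du}f_u|_{u=0}$. Lemma~\ref{M0} gives
\[
\tfrac12\bigl(f_u+M(-u)f_u\bigr)=f_0+u\bigl(f_0'-\tfrac12M'(0)f_0\bigr)+O(u^2).
\]
By Lemma~\ref{origin}, its image under $\cR$ is $\Phi_\varphi+u\Psi_\varphi+O(u^2)$. Since $E_n$ has at most a simple pole at $s_0$, division of \eqref{even} by $2u$ yields
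\begin{equation}\label{final}
I(u,\varphi)=E_n(s_0+u,\Phi_\varphi+u\Psi_\varphi)+O(u),
\end{equation}
which is the assertion.

Suppose that $r=n$. With our measures, the zeta integral $\ell_u(\varphi)$ has a simple pole at $u=0$ with residue $\int\cF\varphi=\varphi(0)$ \cite{Wei82}. Thus $uf_u=\Phi_\varphi+u\Psi_\varphi+O(u^2)$, and \eqref{final} follows from Proposition~\ref{unfold}.
\end{proof}

\section{The Residual Term}\label{s5}

We first show that our residual term lies in the space by which \eqref{GQT} is ambiguous.

\begin{prop}\label{SW}
The section $\Psi_\varphi$ belongs to $R_n(V)$. If $\varphi$ is a pure tensor, then $\Psi_\varphi$ is a finite sum of sections $\Phi_{\varphi'}$, where each $\varphi'$ is a pure tensor differing from $\bar\varphi=\int_{K_H}\omega(h)\varphi\,dh$ at one place at most.
\end{prop}

\begin{proof}
Suppose that $r<n$, and put $f^\natural(\varphi)(g)=\ell_0(\omega(g)\varphi)$. Then $f_0=f^\natural(\bar\varphi)$, and the proof of Lemma~\ref{origin} gives $\cR f^\natural(\varphi)=\Phi_\varphi$. The map $f^\natural$ is a restricted tensor product of local maps.

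We claim that each local map is onto $\cJ(V'_v)$. Let $f\in\cJ(V_v')$, and let $x\mapsto g(x)\in K_v$ be a smooth local section over $Q(F_v)\backslash G(F_v)$. By $K_v$-finiteness we can write
\[
f_{0,0}(g'g(x))=\sum_ic_i(x)\,\omega'(g')\varphi_i(0),\qquad g'\in G_k(F_v),
\]
with finitely many smooth functions $c_i$ and $\varphi_i\in\cS(V_v'^{\,n})$. Take a smooth function $\lambda$ with compact support in the domain of the section, and $\eta\in C_c^\infty(\GL_j(D_v))$ with $\int\eta(a)|a|^nda=1$. Prescribe
\[
\hat\varphi(aw_0g(x),\cdot)=\eta(a)\lambda(x)\sum_ic_i(x)\,\omega'(g(x))^{-1}\varphi_i.
\]
This is a smooth compactly supported function on the locally closed orbit $w_0G(F_v)$, so it extends to a Schwartz function. By \eqref{mixed}, its image is $\lambda f$. A partition of unity, followed by projection onto the $K_v$-types of $f$, proves the claim.

Next consider $M'(0)$. On a fixed finite set of types, write
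\[
M_k(z)=c(z)\bigotimes_{v\in S}M_v^\circ(z),
\]
where $S$ is finite and $M_v^\circ(z)=z^{e_v}M_{k,v}(z)$ is holomorphic and nonzero at $0$. Then $c$ is holomorphic at $0$. We check that $(M_v^\circ)'(0)$ preserves $R_k(V'_v)$. At an archimedean place, Proposition~\ref{local}(2) shows that it acts by a scalar on each type. At a finite place, differentiate the scalar $M_v^\circ(-z)M_v^\circ(z)$ at $0$. This shows that the commutator of $M_v^\circ(0)$ and $(M_v^\circ)'(0)$ is scalar. If there are two summands, $M_v^\circ(0)$ has distinct eigenvalues on them, so the off-diagonal blocks of $(M_v^\circ)'(0)$ vanish.

Thus $M'(0)f_0$ lies in $\cJ(V')$, as does $f_0'$, and the claim gives $\Psi_\varphi\in R_n(V)$. If $\varphi$ is a pure tensor, Leibniz's rule writes both vectors as finite sums of pure tensors in $\cJ(V')$ that differ from $f_0$ at one place at most. The claim then gives the second assertion.

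If $r=n$, the same construction shows that the local map is onto $I_{n,v}(s_0)$. It is a nonzero multiple of $\varphi\mapsto\Phi_\varphi$, because $|a|^nda$ is an additive Haar measure on $M_n(D_v)$. Both assertions follow by applying Leibniz's rule to $uf_u$.
\end{proof}

As a consequence, the formula of Siegel and Weil holds in its original form under a local condition.

\begin{corollary}
Assume \eqref{range} and $r\le n$. If $\varphi=\otimes_v\varphi_v$ is regular at two places, then $E_n(s,\Phi_\varphi)$ is holomorphic at $s_0$, and
\[
\int_{[H]}\theta(\cdot,h;\varphi)\,dh=E_n(s_0,\Phi_\varphi).
\]
\end{corollary}

\begin{proof}
For any regular $\varphi'$, the function $I(u,\varphi')$ is holomorphic at $u=0$, and its value there is the theta integral. So $A_{-1}(\Phi_{\varphi'})=0$ by Theorem~\ref{main}. This applies to $\varphi$. It also applies to each $\varphi'$ in Proposition~\ref{SW}, which remains regular at one of the two places. Hence $A_{-1}(\Psi_\varphi)=0$.
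\end{proof}

\begin{example}
Let $F=\mathbb Q$, and let $V$ be the split quadratic space of even dimension $m$, with $n+1<m\le2n-2$. Then $k=2n+1-m$ is odd and at least $3$. Let $\varphi$ be the standard function fixed by $K\times K_H$, so that $\Phi_\varphi$ is the spherical section $\Phi^\circ$. Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The unramified zeta integral gives
\[
f_u=f_0\prod_{i=k+1}^n\frac{\xi(i+u)}{\xi(i)}.
\]
The Gindikin--Karpelevich formula gives $M(z)f_0=b_k(-z)b_k(z)^{-1}f_0$, where
\[
b_k(z)=\xi\Bigl(z+\frac{k+1}2\Bigr)\prod_{i=1}^{(k-1)/2}\xi(2z+2i).
\]
Theorem~\ref{main} therefore becomes a limit formula of Kronecker type for the Siegel Eisenstein series of level one:
\begin{gather*}
A_0(\Phi^\circ)=\CT_{u=0}I(u,\varphi)-C\,A_{-1}(\Phi^\circ),\\
C=\sum_{i=k+1}^n\frac{\xi'}{\xi}(i)+\frac{\xi'}{\xi}\Bigl(\frac{k+1}2\Bigr)+2\sum_{i=1}^{(k-1)/2}\frac{\xi'}{\xi}(2i).
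\end{gather*}
\end{example}

\section{The Split Orthogonal Group of Rank $n+1$}\label{s6}

Let $V=X\oplus X^*$ be quadratic with $\dim X=n+1$, and let $K_H$ be the standard maximal compact subgroup for a hyperbolic basis. Here $\chi=1$, $s_0=(n+1)/2$ and $2\rho=n$. By (E2), all residues $A_{-1}(\Phi)$ are constant functions.

We abbreviate $b(h)=b(h,\varphi)=\widehat{\omega(h)\varphi}(0)$. By \eqref{mixed}, it is unchanged when $\varphi$ is translated by $G(\A)$, and it transforms on the left under $P_X(\A)$ by $t^n$. Put
\begin{gather*}
\mathbf b(\varphi)=C_X\int_{K_H}b(h)\,dh,\\
\Lambda(\varphi)=C_X\int_{K_H}\int_{X_\A^n}\varphi(h^{-1}y)\log\|y\|\,dy\,dh.
\end{gather*}
The second integral converges absolutely. Indeed, as in Lemma~\ref{origin}, $\int|\varphi(y)|\,\|y\|^udy$ is finite for $u>-1$.

\begin{lemma}\label{integrable}
The integral $I^T(\varphi)(g)=\int_{[H]}\theta^T(g,h;\varphi)\,dh$ converges absolutely and locally uniformly in $g$. Moreover $I^T(\varphi)=I^1(\varphi)+\mathbf b(\varphi)\log T$.
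\end{lemma}

\begin{proof}
Let $\mathfrak S$ be a Siegel set, with torus coordinates $a_1\gg\dots\gg a_{n+1}\gg1$ normalized so that $|a|=\prod a_i$. The measure on $\mathfrak S$ is bounded by a multiple of
\[
|a|^{-n}\prod_{i<l}(a_l/a_i)\,d^\times a.
\]
We have $b(h)=O(|a|^n)$. In the mixed model, $\theta-b$ is the sum over $w\ne0$, so it is $O(|a|^na_{n+1}^{-1})$. Thus $\theta-b$ is integrable on $\mathfrak S$.

Let $\mathfrak S_C$ be the part where $a_{n+1}>C$, and put $\Omega=P_X(F)\mathfrak S_C$. The function $b$ is integrable on $\mathfrak S\setminus\mathfrak S_C$. For large $C$ we have $t>T$ on $\Omega$, and by reduction theory $\gamma\mathfrak S$ meets $\Omega$ only if $\gamma\in P_X(F)$. Hence
\[
\theta(g,h;\varphi)-\sum_{\gamma h\in\Omega}b(\gamma h)
\]
is integrable over $[H]$.

It remains to integrate $|b|$ over $P_X(F)\backslash(\{t>T\}\setminus\Omega)$. This integral is bounded by a multiple of that of $\prod_{i<l}(a_l/a_i)$ over the region
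\[
a_1\gg\dots\gg a_{n+1},\qquad |a|\gg1,\qquad a_{n+1}\le C.
\]
When the ratios $a_i/a_l$ are fixed, $\log a_{n+1}$ ranges over an interval of length $O(1+|\log(a_1/a_{n+1})|)$. So the integral is finite. The dependence on $T$ follows from \eqref{measure}.
\end{proof}

The next argument adapts the method of nonsingular Fourier coefficients in \cite{KR94}.

\begin{lemma}\label{constant}
The function $\Delta(\varphi)=A_0(\Phi_\varphi)-I^1(\varphi)$ is constant on $G(\A)$.
\end{lemma}

\begin{proof}
Let $\beta\in\operatorname{Sym}_n(F)$ be nonsingular. The subtracted sum in $\theta^1$ does not depend on $g$, so it does not affect the $\beta$-th Fourier coefficient. The vectors with Gram matrix $\beta$ form one $\mathrm{SO}(V)$-orbit. Its stabilizer is a special orthogonal group in $n+2\ge3$ variables, and both groups have Tamagawa number $2$. So the coefficient of $I^1(\varphi)$ at $g=1$ is the integral of $\varphi$ over the adelic orbit, for the Tamagawa measure.

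The $\beta$-th coefficient of $E_n(s,\Phi_\varphi)$ is a product of local Whittaker integrals. These converge absolutely for $\re s>(n-1)/2$. Almost all of them are $1+O(q_v^{-\re s-1/2})$ near $s_0$, so their product converges absolutely there. At $s_0$, each is the corresponding local orbital integral, by Fourier inversion \cite[Proposition~6]{Wei65}. The two coefficients therefore agree at $g=1$, and by equivariance they agree everywhere. Thus $\Delta(\varphi)$ has no nonsingular Fourier coefficients.

Fix a finite place $v$. Modulo constant functions, $\Delta$ commutes with $G(F_v)$, because $A_0$ does so modulo residues. It is also $H(F_v)$-invariant modulo constants. Indeed, after a change of variable, translating $\varphi$ by $H(F_v)$ only alters the subtracted sum.

Fix the components of $\varphi$ away from $v$. By Rallis's description of the coinvariants \cite{Ral84}, $\Delta$ modulo constants factors through $R_n(V_v)$. By \cite{KR92}, $R_n(V_v)=I_{n,v}(s_0)$ has a unique irreducible submodule, and the quotient is trivial.

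Let $\eta\in C_c^\infty(N(F_v))$ have Fourier transform supported on nonsingular matrices. The right convolution $\eta*\Delta(\varphi)$ has all its Fourier coefficients equal to zero at points $g$ with $g_v=1$. It vanishes identically, since $G(F)G(\A^v)$ is dense in $G(\A)$. On the other hand, $\eta$ can be chosen to act nontrivially on $R_n(V_v)$, because the local orbital integrals are nonzero.

The kernel of our map on $R_n(V_v)$ is therefore nonzero, and $G(F_v)$ fixes $\Delta(\varphi)$ modulo constants. As $G(F_v)$ is perfect, it fixes $\Delta(\varphi)$. Strong approximation now shows that $\Delta(\varphi)$ is constant.
\end{proof}

To find this constant we use the constant term along $N$. For $0\le l\le n$, let $\Theta_l(h,\varphi)$ be the sum of $\varphi(h^{-1}x)$ over the $x\in V^n$ whose entries span an isotropic subspace of dimension $l$.

\begin{lemma}\label{top}
We have
\[
\int_{[H]}\Bigl(\Theta_n(h,\varphi)-\sum_{t(\gamma h)>1}b(\gamma h)\Bigr)dh=\Lambda(\varphi).
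\]
\end{lemma}

\begin{proof}
For an isotropic subspace $Z$ with basis $(x_i)$, put $t_Z(h)=\|h^{-1}(\wedge x_i)\|^{-1}$, so that $t_X=t$. If $\dim Z=n$, then $Z$ lies in exactly two maximal isotropic subspaces $X^\pm$. The Iwasawa decomposition for the stabilizer of $Z$ gives $t_{X^+}t_{X^-}=t_Z^2$. Thus, for almost every $h$, exactly one of $t_{X^\pm}(h)$ exceeds $t_Z(h)$.

Assigning $Z$ to that subspace, we write the integrand as $\sum_{\gamma\in P_X(F)\backslash H(F)}\Xi(\gamma h)$, where
\[
\Xi(h)=\sum_{\substack{x\in X^n\\ \operatorname{rank}x=n}}\varphi(h^{-1}x)\,\mathbf 1\bigl[t(h)>t_{\langle x\rangle}(h)\bigr]-b(h)\,\mathbf 1[t(h)>1].
\]

We check that $\Xi$ is integrable on $P_X(F)\backslash H(\A)$. By \eqref{measure}, we must take its mean over $h=l(a)\kappa$ with $|a|=t$, and integrate against $t^{-n}dt/t$. By (E3), the region $t\le1$ contributes at most a multiple of $\iint|\varphi(\kappa^{-1}y)|\log^+\|y\|\,dy\,d\kappa$. For $t>1$, write
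\[
\Xi(h)=\Bigl(\sum_{x\in X^n}\varphi(h^{-1}x)-b(h)\Bigr)-\sum_{\operatorname{rank}x<n}\varphi(h^{-1}x)-\sum_{\substack{\operatorname{rank}x=n\\ t_{\langle x\rangle}(h)\ge t}}\varphi(h^{-1}x).
\]
By (E3), the last sum contributes at most a multiple of $\iint|\varphi(\kappa^{-1}y)|\log^+\|y\|^{-1}dy\,d\kappa$. In the middle sum, the terms of rank $l$ have absolute mean $O(t^l)$. Here we apply (E3) to each row space $L\subset F^n$; the sum over $L$ converges by Godement's criterion, since its exponent is $n+1>n$. Poisson summation and the same estimate show that the first term has absolute mean $O(t^{n-1})$. Hence $\Xi$ is integrable.

By (E3) again, its integral is
\[
C_X\int_{K_H}\int_{X^n_\A}\varphi(\kappa^{-1}y)\int_0^\infty\bigl(\mathbf 1[t>\|y\|^{-1}]-\mathbf 1[t>1]\bigr)\frac{dt}t\,dy\,d\kappa=\Lambda(\varphi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}]
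We evaluate the constant term of $\Delta(\varphi)$ along $N$ at $m(\lambda1_n)$, where $\lambda$ is an idele and $|\lambda|\to0$.

For $l<n$, the orthogonal group in $2n+2-2l\ge4$ variables has finite volume. Unfolding $\int_{[H]}\Theta_l\,dh$ gives a constant multiple of
\[
\sum_{\gamma}\int_{K_H}\int_{\GL_l(\A)}\varphi\bigl(\kappa^{-1}(a,0)\gamma\bigr)\,|a|^{2n+1-l}\,da\,d\kappa.
\]
Here $(a,0)$ is viewed as an $n$-tuple in a fixed isotropic subspace of dimension $l$, and $\gamma\in\GL_n(F)$ runs over representatives of the Grassmannian of $l$-planes. The expression converges absolutely, since $2n+1-l>n$. Replacing $\varphi$ by $\omega(m(\lambda1_n))\varphi$ multiplies it by $|\lambda|^{(n-l)(n-l+1)}$, which tends to $0$. The same substitution changes $\Lambda(\varphi)$ into $\Lambda(\varphi)-n\,\mathbf b(\varphi)\log|\lambda|$. By Lemma~\ref{top},
\[
I^1(\varphi)_N(m(\lambda1_n))=\Lambda(\varphi)-n\,\mathbf b(\varphi)\log|\lambda|+o(1).
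\]

The constant term of $E_n(s,\Phi_\varphi)$ is a sum over the Bruhat cells of rank $l=0,\dots,n$. The $l$-th term is homogeneous in $\lambda$, with exponent $(n-l)(n-l+1)$ at $s=s_0$. So the Laurent coefficients of the terms with $l<n$ tend to $0$. The last term is $|\lambda|^{n(s_0-s)}M_n(s)\Phi_\varphi(1)$. It must therefore have at most a simple pole at $s_0$, with residue the constant $A_{-1}(\Phi_\varphi)$. Thus
\[
A_0(\Phi_\varphi)_N(m(\lambda1_n))=\CT_{s=s_0}M_n(s)\Phi_\varphi(1)-nA_{-1}(\Phi_\varphi)\log|\lambda|+o(1).
\]

By Lemma~\ref{constant}, the difference of these two expressions does not depend on $\lambda$. Consequently
\[
\mathbf b(\varphi)=A_{-1}(\Phi_\varphi),\qquad
\Delta(\varphi)=\CT_{s=s_0}M_n(s)\Phi_\varphi(1)-\Lambda(\varphi).
\]
Together with Lemma~\ref{integrable}, this proves the theorem.
\end{proof}

\end{document}
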